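\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\Re}{\operatorname{Re}}
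\renewcommand{\Im}{\operatorname{Im}}

\title[Planewave methods in curvilinear coordinates]{The optimal convergence
rate of planewave methods in curvilinear coordinates for photonic crystals and
fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Planewave methods for Maxwell eigenproblems converge slowly in media with
interfaces, because the fields have little global regularity. In this paper we
determine how much can be gained by a change of coordinates. For any periodic
polygonal or polyhedral partition we construct explicit coordinates, depending
only on the partition and a grading parameter, in which the Galerkin planewave
method with cut-off $G$ converges like $\exp(-cG/\log G)$. This holds for all
piecewise analytic, possibly anisotropic, materials, in the presence of edges,
corners and cross points. The eigenvalues converge uniformly over the Brillouin
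zone and there are no spurious modes. The rate is sharp: already for a stack of
two constant dielectrics, no change of coordinates removes the logarithm from
the uniform error of the fields.
\end{abstract}

\maketitle

\section{Introduction}

We study the computation of light waves in a lossless periodic medium with
permittivity $\epsilon$ and permeability $\mu$. In terms of the magnetic field
the problem reads: Find $\lambda=\omega^2$ and $\bH\ne0$ such that
\begin{subequations}\label{maxwell}
\begin{align}
\nabla\times(\epsilon^{-1}\nabla\times\bH)&=\lambda\mu\bH,\\
\nabla\cdot(\mu\bH)&=0 .
\end{align}
\end{subequations}
The coefficients depend on the first $d$ variables and are periodic with respect
to a lattice $\cK\subset\R^d$. The case $d=3$ is a photonic crystal and the case
$d=2$ a photonic crystal fibre. For each Bloch vector $\xi$ there is a sequence
of eigenvalues $\lambda_j(\xi)$, and these make up the band structure.

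The planewave method computes them from the $N\sim G^d$ Fourier modes with
reciprocal lattice vectors $|k|\le G$. Its slow convergence for discontinuous
$\epsilon$ is an old problem \cite{SHI}. Norton and Scheichl \cite{NS10,NS13}
showed that the rate is governed by the global regularity of the eigenfields and
is not improved by smoothing the coefficients. For fibres with polygonal cross
section, Dauge, Norton and Scheichl \cite{DNS} then proved that the transverse
magnetic field is $H^{2-\eta}$ in each material, while across the interfaces one
only has $H^{3/2-\eta}$. They concluded that finite elements should outperform
planewaves.

Global regularity, however, depends on the coordinates, whereas the form of
\eqref{maxwell} does not \cite{WP}. Planewaves in adapted curvilinear
coordinates were used by Gygi \cite{Gygi} for electronic structure, by Granet
\cite{Granet} and Essig and Busch \cite{EB} for gratings, and by Pearce, Hedley
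and Bird \cite{PHB} for fibres. The evidence for these methods is numerical. We
know of no theorem that says which coordinates to use, what rate they can
achieve, or whether a strongly graded map creates spurious modes.

The aim of this paper is to answer these three questions. For piecewise analytic
media we construct coordinates in which the computed eigenvalues satisfy
\begin{equation}\label{rate}
\sup_{\xi}|\lambda_j(\xi)-\lambda_{j,G}(\xi)|\le C_j\exp(-c_j\,G/\log G)
\qquad\text{for every }j,
\end{equation}
with a corresponding bound for the fields (Theorem~\ref{th:main}). Up to the
logarithm, this is the rate that one has for a globally analytic medium. We also
prove that the logarithm is necessary for the fields (Theorem~\ref{th:lower}).
In terms of $N$, \eqref{rate} is $\exp(-cN^{1/d}/\log N)$. For comparison, the
classical bounds for $hp$ finite elements, in the simpler case of elliptic
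problems, are $\exp(-cN^{1/3})$ in polygons \cite{GB} and $\exp(-cN^{1/5})$ in
polyhedra \cite{SS}. For recent work on \eqref{maxwell} see \cite{ZBG} (second
order unfitted elements for band structures) and \cite{MW} (piecewise analytic
regularity for disjoint analytic interfaces).

Several ideas are borrowed. Our maps are built from approximate cloaks
\cite{KSVW}: they blow up an exponentially thin neighbourhood of each vertex,
edge and face. Their grading is modelled on the double exponential
transformation of Takahasi and Mori \cite{TM}, whose optimality for
one-dimensional quadrature is studied in \cite{Sug}. The weighted analytic
regularity of \cite{CDN} is not sufficient for such a grading. We need
continuation to the Riemann surface of the logarithm, which for plane corners
goes back to Lewy \cite{Lewy} and was exploited for approximation by Nakatsukasa
and Trefethen \cite{NT}. To exclude spurious modes we verify the usual gap
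condition \cite{Boffi} by a de Rham type smoothing, as in \cite{CW}.

The paper proceeds from general to more specific situations. In
\S\ref{sec:bounded} the coefficients are only bounded; we define the method and
reduce \eqref{maxwell} to an elliptic system. In \S\ref{sec:analytic} they are
piecewise analytic and we continue the fields holomorphically. The coordinates
are constructed in \S\ref{sec:coord}, and \S\ref{sec:global} shows that they
restore global regularity, up to an exponentially small error. The main result
is proved in \S\ref{sec:method}, and its sharpness, for a layered medium, in
\S\ref{sec:layer}. Conclusions are drawn in \S\ref{sec:concl}.

\section{Bounded periodic coefficients}\label{sec:bounded}

Throughout, $\epsilon$ and $\mu$ are $\cK$-periodic fields of Hermitian
$3\times3$ matrices with
\begin{equation}\label{bounds}
\nu\le\epsilon\le\nu^{-1},\qquad\nu\le\mu\le\nu^{-1}\qquad\text{for some }\nu>0 .
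\end{equation}
Let $\cK^*$ be the reciprocal lattice, and let $\xi$ range over a compact set
$\cB\subset\R^3$. A \emph{Bloch function} is $e^{i\xi\cdot x}$ times a
$\cK$-periodic function of $(x_1,\dots,x_d)$, its periodic part. For $d=2$ we
identify it with its restriction to $x_3=0$, so that $\partial_3=i\xi_3$, and
maps of $\R^2$ are extended to $\R^3$ by the identity in $x_3$. Norms are taken
over a period cell $Q\subset\R^d$. Let $H^1_\xi$ be the space of Bloch functions
in $H^1$, and $\bX$ the space of Bloch fields with finite norm
\[
\|\bv\|_\bX^2=a(\bv,\bv)+(\mu\bv,\bv),\qquad
a(\bv,\bv')=(\epsilon^{-1}\nabla\times\bv,\nabla\times\bv').
\]
Let $\bX^0=\{\bv\in\bX:\nabla\cdot(\mu\bv)=0\}$. The following facts are
classical; we need them uniformly in $\xi$.

\begin{lemma}\label{lem:dec}
(i) Every $\bv\in\bX$ can be written as $\bv=\bw+\nabla\phi$, with
$\nabla\cdot\bw=-\phi$ and $\|\bw\|_{H^1}+\|\phi\|_{H^1}\le C\|\bv\|_\bX$.

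(ii) Let $\alpha=\epsilon$ or $\mu$. The periodic parts of all fields with
$\xi\in\cB$, $\|\bv\|_\bX\le1$ and $\nabla\cdot(\alpha\bv)=0$ form a relatively
compact subset of $L^2(Q)^3$.
\end{lemma}

\begin{proof}
Solve $\phi-\Delta\phi=-\nabla\cdot\bv$ in $H^1_\xi$. Then $\bw=\bv-\nabla\phi$
has divergence $-\phi$, and Parseval's identity gives
$\|D\bw\|^2=\|\nabla\times\bv\|^2+\|\phi\|^2$, cf.\ \cite[\S3]{DNS}. For (ii),
the periodic parts of a sequence have the form $\bv_n=\bw_n+\nabla\phi_n$ with
$\bw_n,\phi_n$ bounded in $H^1$, and $\nabla\cdot(\alpha\bv_n)$ is bounded in
$L^2$. Along a subsequence $\bw_n$ and $\phi_n$ converge in $L^2$. Integrating
by parts, we get $(\alpha(\bv_n-\bv_l),\bv_n-\bv_l)\to0$.
\end{proof}

Let $\lambda_1(\xi)\le\lambda_2(\xi)\le\cdots$ be the eigenvalues of $a$
relative to $(\mu\,\cdot,\cdot)$ on $\bX^0$. By the min-max principle on
$\bX/\nabla H^1_\xi$ they lie between fixed multiples of their values for
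$\epsilon=\mu=1$. Hence each is bounded on $\cB$, and $\lambda_j\to\infty$
uniformly on $\cB$.

\begin{definition}\label{def:method}
A \emph{change of coordinates} is a homeomorphism $x=\Phi(y)$ of $\R^d$ that
commutes with the translations in $\cK$. With
$\mathcal{P}_G=\operatorname{span}\{e^{i(\xi+k)\cdot y}:k\in\cK^*,\ |k|\le G\}$
put
\[
V_G=\{v:\ v\circ\Phi\in\mathcal{P}_G\},\qquad
\bX_G=\{\bv:\ D\Phi^\top(\bv\circ\Phi)\in\mathcal{P}_G^3\},
\]
the latter for bi-Lipschitz $\Phi$. Then $\nabla V_G\subset\bX_G\subset\bX$. Let
$\bX_G^0$ be the $\mu$-orthogonal complement of $\nabla V_G$ in $\bX_G$, and let
$\lambda_{1,G}\le\lambda_{2,G}\le\cdots$ be the eigenvalues of $a$ relative to
$(\mu\,\cdot,\cdot)$ on $\bX_G^0$.
\end{definition}

This is the ordinary Galerkin planewave method for the medium
\begin{equation}\label{transf}
\tilde\alpha=\det D\Phi\;D\Phi^{-1}(\alpha\circ\Phi)\,D\Phi^{-\top},
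\qquad\alpha=\epsilon,\mu .
\end{equation}

Now fix $\lambda^*>0$. Let $\bH$ be an eigenfield with $\lambda\le\lambda^*$ and
$(\mu\bH,\bH)=1$, and write $\bH=\bw+\nabla\phi$ as in Lemma~\ref{lem:dec}.
Since $\nabla\times\nabla\times\bw=-\Delta\bw-\nabla\phi$, problem
\eqref{maxwell} becomes
\[
\nabla\times\big((\epsilon^{-1}-\nu)\nabla\times\bw\big)-\nu\Delta\bw
=\nu\nabla\phi+\lambda\mu(\bw+\nabla\phi),\qquad
\nabla\cdot\mu(\nabla\phi+\bw)=0 .
\]
Thus $u=(\bw,\phi)$ is bounded in $H^1$ and solves a system in $\R^d$,
\begin{equation}\label{system}
\cL u:=-\partial_i(\mathsf a^{ij}\partial_ju+\mathsf b^iu)
+\mathsf c^j\partial_ju+\mathsf du=0,\qquad
\Re\,\mathsf a^{ij}\zeta_j\cdot\bar\zeta_i\ge\nu|\zeta|^2 .
\end{equation}
The lower order terms are bounded in $W^{-1,6}$. Meyers' estimate for systems
\cite[Ch.~V]{Gia} therefore gives $p>2$, depending only on $\nu$, with
\begin{equation}\label{meyers}
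\|u\|_{W^{1,p}}\le C .
\end{equation}
From now on $u$ denotes such a pair of potentials. Constants $c,C>0$ may depend
on the medium, $\cB$ and $\lambda^*$, but not on $\xi$, $\bH$, $G$ or the
parameter $m$ introduced below.

\section{Piecewise analytic coefficients on a polyhedral partition}
\label{sec:analytic}

In addition to \eqref{bounds} we now assume:
\begin{equation}\label{analytic}
\begin{gathered}
\text{there is a locally finite, $\cK$-invariant triangulation $\cT$ of $\R^d$ such that,}\\
\text{on each $d$-simplex, $\epsilon$ and $\mu$ extend analytically to a
neighbourhood of its closure.}
\end{gathered}
\end{equation}
This includes piecewise constant media on any periodic polyhedral partition.
Simplices are relatively open. The star $\st\sigma$ is the open set formed by
$\sigma$ and all simplices having it as a face, and $\Sigma_k$ is the union of
the simplices of dimension at most $k$. Inside each $d$-simplex $u$ is analytic
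\cite{MN}. The next theorem describes it near the boundary, in terms of the
logarithms of the barycentric coordinates.

\begin{theorem}\label{th:sector}
Let $S\in\cT$ have vertices $a_0,\dots,a_d$, and put
$x(g)=\sum e^{-g_i}a_i/\sum e^{-g_i}$. For every $g^0\in\R^{d+1}$ the function
$g\mapsto u(x(g))$ extends holomorphically to
\[
\mathcal{D}(g^0)=\big\{g^0+\gamma:\ \gamma\in\C^{d+1},\
|\gamma_i-\gamma_j|<c\,(1+|g_i^0-g_j^0|)\ \text{ for all }i,j\big\},
\]
and is bounded there by $C\exp(C\max_{i,j}|g^0_i-g^0_j|)$.
\end{theorem}

The proof uses complex dilations. Let $\sigma\in\cT$ have barycentre $o$, and
put
\[
\Theta^s(x)=o+e^{-s}(x-o),\qquad
\cS_c=\{s\in\C:\ |s-\tau|<c(1+\tau)\text{ for some }\tau\ge0\}.
\]
For $s>0$, $\Theta^s$ maps each simplex of $\st\sigma$ into itself, and
$\overline{\st\sigma}$ into $\st\sigma$. We write $\cL\in\mathcal{C}(\rho,M)$ if,
for each $d$-simplex of $\st\sigma$, the coefficients extend holomorphically to
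its complex $\rho$-neighbourhood, and there are bounded by $M$ and elliptic as
in \eqref{system} with constant $\nu/2$. Let $\cL^s$ have the coefficients
$(\mathsf a,e^{-s}\mathsf b,e^{-s}\mathsf c,e^{-2s}\mathsf d)\circ\Theta^s$,
defined simplex by simplex. For $s\in\cS_c$ the number $e^{-s}$ is within $O(c)$
of $[0,1]$. So there is $c_0>0$ such that
\begin{equation}\label{class}
\cL\in\mathcal{C}(\rho,M),\quad s\in\cS_{c_0}
\quad\Longrightarrow\quad\cL^s\in\mathcal{C}(\rho/2,4M).
\end{equation}

\begin{lemma}\label{lem:dil}
Let $\Omega=\Theta^\varepsilon(\st\sigma)$ with $\varepsilon>0$, and let
$\Omega'\Subset\Omega$ be open. If $\cL\in\mathcal{C}(\rho,M)$ and
$v\in H^1(\Omega)$ solves $\cL v=0$, then
$s\mapsto v^s=v\circ\Theta^s\in H^1(\Omega')$ extends holomorphically from
$s\ge0$ to $\cS_c$, with $\cL^sv^s=0$ and $\|v^s\|\le Ce^{C|s|}\|v\|$. The
constants depend only on $\rho,M,\nu,\Omega,\Omega'$.
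\end{lemma}

\begin{proof}
\emph{Small $s$.} Here we allow $\cL\in\mathcal{C}(\rho/2,4M)$. Let
$B\subset\Omega$ be a ball so small that the form of $\cL$ is coercive on
$H^1_0(B)$, and let $\zeta\in C_c^\infty(B)$ equal $1$ on the concentric ball of
half the radius. For small real $s$ the map $x\mapsto\Theta^{s\zeta(x)}(x)$ is a
diffeomorphism of $B$ that preserves every simplex. The pull-back of $v$ solves
the pulled-back system, with the same Dirichlet data as $v$. The coefficients of
this system are holomorphic in $s$ near $0$, with values in $L^\infty(B)$. By
the Lax--Milgram lemma so is the solution, with values in $H^1(B)$. On the
smaller ball it equals $v^s$. By covering, $v^s$ is holomorphic near $s=0$ in
$H^1(\Omega'')$, for any $\Omega''\Subset\Omega$. Composing with real dilations,
we find $r\in(0,c_0)$ such that $v^s$ is holomorphic and bounded by $C_0\|v\|$
\begin{enumerate}
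\item[(a)] in $H^1(\Omega')$, for $\dist(s,[0,2])<r$;
\item[(b)] in $H^1(\Omega)$, for $|s-1|<r$.
\end{enumerate}

\emph{Large $s$.} Let $O_0=(0,\infty)$ and $O_n=\{\Re s>n,\ |\Im s|<nr\}$ for
$n\ge1$; these sets lie in $\cS_{c_0}$. Suppose that $v^s\in H^1(\Omega)$ has
been continued to $O_n$. By the identity theorem, $\cL^sv^s=0$ and
$v^{s+\tau}=v^s\circ\Theta^\tau$ for $s\in O_n$ and $\tau\ge0$. By \eqref{class}
we may apply (b) to $v^s$ and $\cL^s$. This gives a holomorphic function on the
disc of radius $r$ about $s+1$. It agrees with the given function on the
horizontal diameter, hence on the whole intersection with the convex set $O_n$.
If two such discs meet, their intersection contains the midpoint of the centres,
which lies in $O_n$, so the two functions agree. The discs cover $O_{n+1}$.
Moreover, each $s'\in O_{n+1}$ satisfies $\|v^{s'}\|\le C_0\|v^s\|$ for some
$s\in O_n$ with $\Re s=\Re s'-1$. By induction $v^s$ extends to every $O_n$,
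with the stated bound. For small $c$ these sets and the set in (a) cover
$\cS_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sector}]
Number the vertices so that $g_0^0\le\dots\le g_d^0$. Let $\sigma_k$ be the face
with vertices $a_0,\dots,a_k$, let $o_k$ be its barycentre and $\Theta_k^s$ the
dilations about $o_k$. As $\st\sigma_{k+1}\subset\st\sigma_k$, we can choose
$\Omega_k=\Theta_k^{\varepsilon_k}(\st\sigma_k)$ with
$\Omega_d\Subset\dots\Subset\Omega_0$. Apply Lemma~\ref{lem:dil} successively
for $k=0,\dots,d-1$, with $\Omega=\Omega_k$ and $\Omega'=\Omega_{k+1}$. At each
stage the result is locally bounded, holomorphic in the new variable $s_k$, and
holomorphic in the earlier ones when $s_k>0$. By the theorems of Vitali and
Morera, and the identity theorem in $s_k$, it is jointly holomorphic. Interior
estimates allow us to evaluate at $o_d$. Hence
\begin{equation}\label{duffy}
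u\big(\Theta_0^{s_0}\circ\dots\circ\Theta_{d-1}^{s_{d-1}}(o_d)\big)
\ \text{ extends to $(\cS_{c_1})^d$, with bound }Ce^{C\sum|s_k|},
\end{equation}
for some $c_1>0$. Now put
\[
M_k=(k+1)e^{-g_k}+\sum_{j>k}e^{-g_j},\qquad
x_k=M_k^{-1}\Big(e^{-g_k}\sum_{i\le k}a_i+\sum_{j>k}e^{-g_j}a_j\Big).
\]
Then $x_0=x(g)$, $x_d=o_d$ and $M_kx_k-M_{k+1}x_{k+1}=(M_k-M_{k+1})o_k$. So
$x_k=\Theta_k^{s_k}(x_{k+1})$ with
\[
s_k=\log(M_k/M_{k+1})
=g_{k+1}-g_k+\log(e^{g_k}M_k)-\log(e^{g_{k+1}}M_{k+1}).
\]
At $g^0$ we have $s_k^0\ge0$ and $1\le e^{g_k}M_k\le d+1$. On $\mathcal{D}(g^0)$
the numbers $e^{g_k}M_k$ vary by $O(c)$. Hence $|s_k-s_k^0|\le Cc(1+s_k^0)$, and
for small $c$ the theorem follows from \eqref{duffy}.
\end{proof}

\section{Curvilinear coordinates adapted to the partition}\label{sec:coord}

We now construct a map $\Phi_m$, depending only on $\cT$ and an integer
$m\ge3$. We write $\ell=\log m$. Since cut-off functions cannot be analytic, we
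control derivatives up to order $m$ only.

\begin{definition}
Let $f$ be a function depending on $m$ and smooth near $y\in\R^d$. A
\emph{model} of $f$ at $y$ is a holomorphic function $\tilde f$ on the complex
ball $|z-y|<c/\ell$ with the same derivatives of order $\le m$ at $y$. We call
$f$ \emph{tame} on a set if at each of its points it has a model with
$|\tilde f|\le e^{Cm}$. We call $f$ \emph{mild} if at each point it has a model
with $|\tilde f(z)-f(y)|\le C|z-y|$. The constants must be independent of $m$
and $y$.
\end{definition}

By Cauchy's estimates and Taylor's formula, tameness is equivalent to
\begin{equation}\label{tame}
|\partial^\alpha f|\le e^{Cm}(C\ell)^{|\alpha|}|\alpha|!
\qquad\text{for }|\alpha|\le m .
\end{equation}
Sums, products and averages of tame functions are tame. Compositions of mild
maps, and products of bounded mild functions, are mild. The composition of a
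tame function with a mild map is tame.

Mild cut-off functions exist, by the classical device of
\cite[\S1.3]{Hor}. Convolve a fixed smooth cut-off with $m$ dilates of a fixed
mollifier, of radii $r/(j\ell)$, $j=1,\dots,m$. The radii add up to at most
$2r$. The result $\chi$ is bounded in $C^2$, and placing one derivative on each
of the first $|\alpha|$ mollifiers gives
$|\partial^\alpha\nabla\chi|\le C(C\ell)^{|\alpha|}|\alpha|!$ for
$|\alpha|\le m$. So its Taylor polynomials are models with bounded gradient. All
cut-offs in this section are built from these.

\subsection*{Tubes}
For a $k$-simplex $\sigma$, $k<d$, write $y=y'+n$ with $y'\in\aff\sigma$ and $n$
in the normal space $\sigma^\perp$. Let $\pi_\sigma^\perp$ be the orthogonal
projection onto $\sigma^\perp$, and $\pi_\sigma=I-\pi_\sigma^\perp$. For
$j=1,2,3$ put
\[
\sigma[j]=\Big\{y'\in\sigma:\dist(y',\partial\sigma)\ge\frac{r_{k-1}}{j+1}\Big\},
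\qquad N_\sigma^j=\{y'+n:\ y'\in\sigma[j],\ |n|\le jr_k\},
\]
with $\sigma[j]=\sigma$ for vertices. The radii $r_0,\dots,r_{d-1}$ are chosen
successively, independently of $m$, so that $r_k\le r_{k-1}/8$,
$N^3_\sigma\subset\st\sigma$, and
\begin{equation}\label{disjoint}
N^3_\sigma\cap N^3_{\sigma'}=\emptyset\quad
\text{if $\sigma'\ne\sigma$, $\dim\sigma'\le\dim\sigma$ and $\sigma'$ is not a
face of $\sigma$.}
\end{equation}
This is possible because $\sigma[3]$ is compact and misses $\st\sigma'$. Choose
a cut-off $\chi_\sigma(y)=\chi'(y')\chi''(|n|^2)$ with values in $[0,1]$, equal
to $1$ on $N^2_\sigma$ and supported in the interior of $N^3_\sigma$, where
$\chi''$ is non-increasing and equals $1$ for $|n|\le2r_k$. All choices are made
invariantly under $\cK$.

\subsection*{The grading}
Define $\kappa$ and an increasing function $\Gamma:[0,1]\to[0,m]$ by
\begin{equation}\label{profile}
\frac1{\kappa(v)}=\frac1{v^2}+\frac1{\ell v}+\frac1{\sqrt{mv}},\qquad
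\Gamma'=c_m\,\kappa(1+\Gamma),\qquad\Gamma(0)=0,
\end{equation}
where $c_m=\int_1^{1+m}\mathrm{d}v/\kappa(v)\le5$, so that $\Gamma(1)=m$. The
middle term of $1/\kappa$ is the double exponential grading. The first term will
keep the map Lipschitz, and the last will exclude spurious modes. Put
$W_\sigma=\Gamma\circ\chi_\sigma$ and
\[
\Xi_k(y'+n)=y'+e^{-W_\sigma(y)}n\quad\text{in }N^3_\sigma,\ \dim\sigma=k,
\qquad\Xi_k(y)=y\quad\text{elsewhere}.
\]
As $W_\sigma$ is non-increasing in $|n|$, $\Xi_k$ is a smooth diffeomorphism. It
preserves every simplex and the tubes $N^3_\sigma$ with $\dim\sigma=k$. On
$N^2_\sigma$ it contracts the normal directions by the factor $e^{-m}$. Finally
let
\[
\Psi_0=\mathrm{id},\qquad\Psi_k=\Xi_0\circ\dots\circ\Xi_{k-1},\qquad\Phi_m=\Psi_d .
\]

Given $k$ and a point $y=y_k$, we put $y_j=\Xi_j(y_{j+1})$ for $j<k$. We call
$j$ \emph{active} if $y_{j+1}\in N^3_{\sigma_j}$ for some $j$-simplex
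$\sigma_j$; otherwise $\Xi_j$ is the identity near $y_{j+1}$. Consecutive active
tubes have a common point. By \eqref{disjoint}, \emph{the active simplices are
nested}, each being a face of the next.

\begin{lemma}\label{lem:map}
The maps $\Xi_k$ are mild, and $W=W_\sigma$ has models with
\begin{equation}\label{Wmodel}
|\tilde W(z)-W(y)|\le C\ell\,(1+W(y))\,|z-y| .
\end{equation}
Moreover $|D\Psi_k|\le C$, $|(D\Psi_k)^{-1}|\le Ce^{km}$, and
\begin{align}
|(\partial_hD\Psi_k)(D\Psi_k)^{-1}|&\le Cm|h|&&\text{for all }h\in\R^d,
\label{slow}\\
|D\Psi_k\,\pi_\sigma^\perp|\,|(D\Psi_k)^{-1}|&\le Cm^k&&\text{on $N^3_\sigma$,
if }\dim\sigma=k.\label{normal}
\end{align}
\end{lemma}

\begin{proof}
Let $v_0\ge1$. On the disc $|v-v_0|\le v_0/2$, each term of $1/\kappa(v)$ has
argument in $[-\pi/3,\pi/3]$ and modulus at least $4/9$ of its value at $v_0$.
So $|\kappa(v)|\le5\kappa(v_0)\le5\ell v_0$ there. By Cauchy's existence
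theorem, $\Gamma$ extends to a disc of radius $c/\ell$ about each $s_0\in[0,1]$,
with $|\Gamma(s)-\Gamma(s_0)|\le C\kappa(1+\Gamma(s_0))|s-s_0|$. Hence
\[
|\tilde W(z)-W(y)|\le C\kappa(1+W(y))\,|z-y|,
\]
which gives \eqref{Wmodel}. After shrinking the ball, the left side is at most
$(1+W(y))/2$. Since $\kappa(v)\le v^2$,
\[
|e^{-\tilde W(z)}-e^{-W(y)}|\le Ce^{-W(y)/2}(1+W(y))^2|z-y|\le C|z-y|.
\]
So $\Xi_k$ is mild, with the model $z'+e^{-\tilde W(z)}(z-z')$. In particular
$|D\Psi_k|\le C$.

Put $t=e^{-W}$ and $\Lambda=\min\{m,(1+W)^3\}$. From
$\kappa(v)\le\min\{v^2,\sqrt{mv}\}$ and $|\kappa'|\le2\kappa/v$ we get
\[
|\nabla W|+|D^2W|\le C\Lambda,\qquad t\Lambda\le C .
\]
Let $\partial_rW\le0$ be the derivative with respect to $|n|$. It vanishes for
$|n|\le2r_k$. With $\vartheta=1+|n||\partial_rW|$ and $J_0=t\pi+\pi^\perp$ we
have in the tube
\[
D\Xi=\pi+t\pi^\perp-t\,n\nabla W^\top,\qquad
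t(D\Xi)^{-1}=J_0+\vartheta^{-1}n\,(J_0\nabla W)^\top .
\]
As $|J_0\nabla W|\le t|\nabla W|+|\partial_rW|\le C\vartheta$, it follows that
$|t(D\Xi)^{-1}|\le C$. This proves the bound on $(D\Psi_k)^{-1}$. Also $D\Xi$
maps the normal space into itself, with norm at most $Cmt$. In the situation of
\eqref{normal} all active simplices are faces of $\sigma$, so the normal spaces
increase as $j$ decreases. Multiplying these bounds, the factors $t$ cancel and
we obtain \eqref{normal}.

To prove \eqref{slow}, let $|h|=1$. Mark by an index $j$ the quantities
belonging to an active $\Xi_j$ at $y_{j+1}$, and write $D_j=D\Xi_j(y_{j+1})$.
Say that a matrix has \emph{type $j$} if its range lies in $\sigma_j^\perp$ and
its norm is at most $C\Lambda_j$. We have
\[
(\partial_hD\Xi)(D\Xi)^{-1}=-(\partial_hW)\pi^\perp
-\big(\pi^\perp h\,\nabla W^\top+n\,(\nabla\partial_hW)^\top\big)\,t(D\Xi)^{-1}.
\]
So by the chain rule the matrix in \eqref{slow} is a sum over active $j$ of
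matrices of type $j$, conjugated by $D_0\cdots D_{j-1}$. If $E$ has type $j$ and
$i<j$ is active, then
\[
D_iED_i^{-1}=E\,(t_iD_i^{-1})-n_i\,(\pi_j^\perp\nabla W_i)^\top E\,(t_iD_i^{-1}).
\]
The first term has type $j$. In the second,
$\pi_j^\perp\nabla W_i=\partial_rW_i\,\pi_j^\perp n_i/|n_i|$, and
\[
|\pi_j^\perp n_i|=\dist(y_{i+1},\aff\sigma_j)\le\dist(y_j,\aff\sigma_j)\le Ct_j,
\]
because the intermediate maps move points towards $\aff\sigma_j$. The second
term therefore has norm at most $C\Lambda_it_j\Lambda_j\le C\Lambda_i$, and so
has type $i$. After all conjugations there remains a bounded number of terms,
each of norm at most $Cm$.
\end{proof}

By Gronwall's lemma, \eqref{slow} implies
\begin{equation}\label{gronwall}
|D\Psi_k(y+h)\,D\Psi_k(y)^{-1}|\le e^{Cm|h|}.
\end{equation}

\section{Global regularity in adapted coordinates}\label{sec:global}

From here to the end of \S\ref{sec:method} we take $\Phi=\Phi_m$. With $p$ from
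\eqref{meyers}, we fix $q\in(2,p)$ and $0<b<1/q-1/p$. Thus $b$ depends only on
$\nu$.

\begin{theorem}\label{th:global}
There is a smooth Bloch function $U$, tame on all of $\R^d$, such that
\[
\|u-U\circ\Phi^{-1}\|_{W^{1,q}}\le Ce^{-bm}.
\]
\end{theorem}

We first treat points whose new coordinates stay away from the interfaces.

\begin{lemma}\label{lem:away}
For every $k\le d$ and every fixed $\rho>0$, the function $u\circ\Psi_k$ is tame
on $Y_\rho=\{y:\dist(y,\Sigma_{d-1})\ge\rho\}$.
\end{lemma}

\begin{proof}
Let $y\in Y_\rho$ lie in the $d$-simplex $S$, with vertices $a_i$ and
barycentric coordinates $\theta_i$. All $y_j$ lie in $S$, so the active
simplices are faces of $S$. For complex $z=z_k$ near $y$, define
$z_j=\tilde\Xi_j(z_{j+1})$ with the models above. Then $|z_j-y_j|\le C|z-y|$.

Let $j$ be active. If $a_i$ is not a vertex of $\sigma_j$, then
$\theta_i(z_j)=e^{-\tilde W_j}\theta_i(z_{j+1})$. If it is, then $\theta_i\ge c$
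at $y_j$ and $y_{j+1}$, since $N^3_{\sigma_j}$ is compact in $\st\sigma_j$. Also
$\theta_i(y)\ge c$. Therefore
\[
g_i(z):=-\log\theta_i(z_0)
=\sum_{j\text{ active},\ a_i\notin\bar\sigma_j}\tilde W_j+R_i(z),
\]
with $|R_i(y)|\le C$ and $|R_i(z)-R_i(y)|\le C|z-y|$. Because the active
simplices are nested, so are the ranges of summation for different $i$. Hence
$g_i-g_{i'}=\pm\sum_{j\in I}\tilde W_j+R_i-R_{i'}$ for some set $I$, with one
sign for all terms. As $W_j\ge0$, \eqref{Wmodel} gives
\[
|(g_i-g_{i'})(z)-(g_i-g_{i'})(y)|\le C\ell\,|z-y|\,\big(1+|g_i(y)-g_{i'}(y)|\big).
\]
So $g(z)\in\mathcal{D}(g(y))$ for $|z-y|<c/\ell$, and $|g_i(y)|\le Cm$.
Composing $g$ with the extension of Theorem~\ref{th:sector} yields a model
bounded by $e^{Cm}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
We replace the function, inside each tube, by one that is constant in the normal
directions. Let $\psi_\sigma$ be a mild cut-off, equal to $1$ on $N^1_\sigma$
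and supported in the interior of $N^2_\sigma$. The set
$\Sigma_{d-1}\cap\st\sigma$ lies in finitely many hyperplanes containing
$\sigma$. So there is a closed ball
$B_\sigma\subset\{n\in\sigma^\perp:|n|\le2r_k\}$ such that $\sigma[2]+B_\sigma$
misses $\Sigma_{d-1}$. Let $M_\sigma f(y'+n)$ be the mean of $f$ over
$y'+B_\sigma$. Define $u_0=u$,
\[
f_k=u_k\circ\Xi_k,\qquad
u_{k+1}=f_k+\sum_{\dim\sigma=k}\psi_\sigma\,(M_\sigma f_k-f_k),\qquad U=u_d .
\]

\emph{Tameness.} We claim that $u_k=\eta_k\,(u\circ\Psi_k)+v_k$, where $\eta_k$
and $v_k$ are tame on $\R^d$, and $\eta_k=0$ at distance less than $r_{k-1}$
from $\Sigma_{k-1}$. For $k=0$ take $\eta_0=1$ and $v_0=0$. If the claim holds
for $k$, then $f_k$ is tame on each $Y_\rho$ by Lemma~\ref{lem:away}. Hence
$\psi_\sigma M_\sigma f_k$ is tame on $\R^d$, and $u_{k+1}$ has the required
form with
\[
\eta_{k+1}=\Big(1-\sum\psi_\sigma\Big)\,\eta_k\circ\Xi_k .
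\]
To see that this vanishes where it should, let $\dist(y,\Sigma_k)<r_k$, and let
$y'\in\Sigma_k$ be a nearest point. If $k=0$ or
$\dist(y',\Sigma_{k-1})\ge r_{k-1}/2$, then $y$ lies in some $N^1_\sigma$, and
the first factor vanishes. Otherwise
$\dist(\Xi_k(y),\Sigma_{k-1})<r_{k-1}/2+4r_k\le r_{k-1}$, and the second factor
vanishes. For $k=d$ the claim and Lemma~\ref{lem:away} show that $U$ is tame.

\emph{The error.} Put $\hat u_k=u_k\circ\Psi_k^{-1}$ and
$e_k=u_{k+1}\circ\Xi_k^{-1}-u_k$, so that
$\hat u_{k+1}-\hat u_k=e_k\circ\Psi_k^{-1}$. With $\delta=e^{-m}$, the function
$e_k$ vanishes outside the thin tubes $\Xi_k(N^2_\sigma)$, and there
\[
e_k(y'+n)=\psi_\sigma(y'+n/\delta)\,\big(\bar u_k(y')-u_k(y'+n)\big),
\]
where $\bar u_k(y')$ is the mean of $u_k$ over $y'+\delta B_\sigma$. Fix $y'$,
put $J=D\Psi_k(y')$, and take $L^p$ norms over the fibre $|n|\le2r_k\delta$.
Clearly $\|e_k\|\le C\|u_k\|$. Poincar\'e's inequality gives
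$\|\bar u_k-u_k\|\le C\delta\|Du_k\,\pi_\sigma^\perp\|$, and $D\bar u_k$ is the
mean of $Du_k-Du_k\,\pi_\sigma^\perp$. Hence, by \eqref{normal},
\[
\|De_k\,J^{-1}\|\le C\|Du_k\,J^{-1}\|+C|J^{-1}|\,\|Du_k\,\pi_\sigma^\perp\|
\le Cm^k\|Du_k\,J^{-1}\| .
\]
By \eqref{gronwall}, $D\Psi_k\,J^{-1}$ and its inverse are bounded on the fibre.
We multiply the $p$th powers by $\det J$, integrate over $y'$ and change
variables, to get
\[
\|\hat u_{k+1}-\hat u_k\|_{W^{1,p}}\le Cm^k\|\hat u_k\|_{W^{1,p}} .
\]
With \eqref{meyers}, all these norms are at most $Cm^C$. Since $\Psi_k$ is
uniformly Lipschitz, $\hat u_{k+1}-\hat u_k$ is supported in a set of measure at
most $C\delta$ per cell. H\"older's inequality bounds its $W^{1,q}$ norm by
$Cm^C\delta^{1/q-1/p}\le Ce^{-bm}$. It remains to sum over $k$.
\end{proof}

\begin{corollary}\label{cor:approx}
There is $A$ such that, for large $m$ and $G\ge Am\log m$, every normalised
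eigenfield with $\lambda\le\lambda^*$ satisfies
$\dist_\bX(\bH,\bX_G)\le Ce^{-bm}$. If $d=2$, then also
$\dist_{L^\infty}(H_3,V_G)\le Ce^{-bm}$.
\end{corollary}

\begin{proof}
Write $U=(\mathbf U,U_0)$ and
$\bH'=\mathbf U\circ\Phi^{-1}+\nabla(U_0\circ\Phi^{-1})$. Then
$\|\bH-\bH'\|_\bX\le Ce^{-bm}$. The pull-back of $\bH'$ is
$D\Phi^\top\mathbf U+\nabla U_0$. By \eqref{tame} and Lemma~\ref{lem:map}, its
derivatives of order $m-1$ are bounded by $(Cm\ell)^m$. So its Fourier
coefficients with $|k|>G$ are bounded by $(Cm\ell)^m|k|^{1-m}$. Discarding them
causes an error in $W^{1,\infty}$ of at most
\[
(Cm\ell)^mG^{5-m}\le(m\ell)^5\,C^mA^{5-m}.
\]
Returning to the variable $x$ costs a factor $e^{Cm}$. For large $A$ the result
is below $e^{-m}$. If $d=2$ we use in addition that $H_3=w_3+i\xi_3\phi$ and
$W^{1,q}\subset L^\infty$.
\end{proof}

\section{The planewave method in adapted coordinates}\label{sec:method}

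We can now state the main result of the paper.

\begin{theorem}\label{th:main}
Let $d=2$ or $3$, and let $\epsilon$ and $\mu$ satisfy \eqref{bounds} and
\eqref{analytic}. Apply the method of Definition~\ref{def:method} with
$\Phi=\Phi_m$. There is $b>0$, depending only on $\nu$, and for each $j$ there
are $A$, $C$ and $m_0$, such that for all $m\ge m_0$, $G\ge Am\log m$ and
$\xi\in\cB$,
\[
|\lambda_j(\xi)-\lambda_{j,G}(\xi)|\le Ce^{-bm}.
\]
Moreover, each normalised eigenvector for $\lambda_{j,G}$ lies within distance
$Ce^{-bm}/\gamma_j$ in $\bX$ of the eigenspace of $\lambda_j$. Here $\gamma_j$
is the smaller of $1$ and the distance from $\lambda_j(\xi)$ to the other points
of the spectrum.
\end{theorem}

The choice $m=\lfloor G/(A\log G)\rfloor$ gives \eqref{rate}. As the eigenvalues
are matched in order and with multiplicity, there are no spurious modes.

The latter does not follow from approximation alone. Nor can we use the Fourier
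projection, since the coefficients \eqref{transf} vary by factors of order
$e^{m}$ and more. We use instead a band-limited kernel whose decay compensates
for this variation. It is a product of the kind used by Ingham \cite{Ing}.

\begin{lemma}\label{lem:kernel}
Given $C_1\ge1$ there is $A$ such that, for $G\ge Am\log m$, there is a
probability density $\varrho$ on $\R^d$ with Fourier transform supported in the
ball of radius $G/2$ and
\[
\int\varrho(h)\,(1+G|h|)\,e^{C_1m\min\{|h|,1\}}\dd h\le C .
\]
\end{lemma}

\begin{proof}
Let $n=\lceil C_1m\rceil$, $\sinc s=(\sin s)/s$, and
\[
F(s)=\sinc^2\Big(\frac{Gs}{16d}\Big)\prod_{j=1}^n\sinc\Big(\frac{ens}j\Big).
\]
For large $A$ its exponential type $G/(8d)+en\sum_{j\le n}1/j$ is at most
$G/(4d)$. As $|F|\le F(0)=1$, Bernstein's inequality gives $F\ge1/2$ for
$|s|\le1/G$. Each factor with $j\le n\min\{|s|,1\}$ is at most $1/e$ in modulus,
so
\[
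|F(s)|\le e^{1-n\min\{|s|,1\}}\sinc^2(Gs/(16d)).
\]
Take $\varrho(h)$ proportional to $\prod_iF(h_i)^2$. The normalising factor is
at most $CG^d$, and the estimate follows.
\end{proof}

Let $P$ be the $\mu$-orthogonal projection onto the complement of
$\nabla H^1_\xi$. For a Bloch field $\bff\in L^2$ define $T\bff\in\bX^0$ and
$T_G\bff\in\bX_G^0$ by
\[
(T\bff,\bv)_\bX=(\mu\bff,\bv)\quad\forall\bv\in\bX^0,\qquad
(T_G\bff,\bv)_\bX=(\mu\bff,\bv)\quad\forall\bv\in\bX^0_G .
\]
These operators are self-adjoint for $(\mu\,\cdot,\cdot)$. Their non-zero
eigenvalues are $t_j=1/(1+\lambda_j)$ and $t_{j,G}=1/(1+\lambda_{j,G})$. If
$\bff=P\bff$, both sides of each equation vanish on the corresponding gradients.
Hence
\begin{equation}\label{cea}
\|(T-T_G)\bff\|_\bX=\dist_\bX(T\bff,\bX_G)\qquad\text{if }\bff=P\bff .
\end{equation}

\begin{lemma}\label{lem:norm}
For $A$ large enough, $\|T-T_G\|_{L^2\to\bX}\to0$ as $m\to\infty$, uniformly for
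$G\ge Am\log m$ and $\xi\in\cB$.
\end{lemma}

\begin{proof}
\emph{Smoothing.} For $h\in\R^d$ let $\tau_h(x)=\Phi(\Phi^{-1}(x)+h)$. Then
$s\mapsto\tau_{sh}$ is the flow of the vector field
$Z_h=(D\Phi\,h)\circ\Phi^{-1}$. By Lemma~\ref{lem:map},
\[
|Z_h|\le C|h|,\qquad|DZ_h|\le Cm|h| .
\]
Let $\tau_h^*$ be the pull-back of differential forms. We regard scalars as
$0$-forms, elements of $\bX$ as $1$-forms and their curls as $2$-forms. By
\eqref{gronwall} and periodicity, $\tau_h^*$ has norm at most
$e^{C_1m\min\{|h|,1\}}$ on Bloch forms in $L^2$, for some $C_1$. With $\varrho$
from Lemma~\ref{lem:kernel} define
\[
R=\int\varrho(h)\,\tau_h^*\dd h,\qquad
K\bv=-\int\varrho(h)\int_0^1\tau_{sh}^*(Z_h\cdot\bv)\dd s\dd h .
\]
Then $R$ is uniformly bounded on $L^2$ and commutes with gradient and curl, and
\begin{equation}\label{homotopy}
\phi-R\phi=K\nabla\phi\qquad\text{for }\phi\in H^1_\xi .
\end{equation}
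In the variable $y$, both $R$ and $K$ are Fourier multipliers. So $K$ maps
$\bX_G$ into $V_G$. For large $G$ the symbol of $R$ vanishes for $|k|>G$, so $R$
maps scalars into $V_G$ and $1$-forms into $\bX_G$. The Lie derivative along
$Z_h$ of a form $f$ is bounded by $C|h|(|Df|+m|f|)$, and
$\nabla(Z_h\cdot\bw)$ obeys the same bound with $f=\bw$. Hence
\begin{equation}\label{small}
\|f-Rf\|\le C\frac mG\|f\|_{H^1},\qquad
\|\nabla K\bw\|\le C\frac mG\|\bw\|_{H^1},
\end{equation}
where $m/G\le1/(A\log m)\to0$. By density, $Rf-f\to0$ in $L^2$ uniformly on any
family of forms whose periodic parts are relatively compact in $L^2$.

\emph{Divergence-free data.} Let $\bff=P\bff$ with $\|\bff\|\le1$.
Lemma~\ref{lem:dec}(ii) applies to $T\bff$. It also applies to
$\epsilon^{-1}\nabla\times T\bff$, whose curl is $\mu(\bff-T\bff)$. Thus
$\|T\bff-RT\bff\|_\bX\to0$ uniformly, and \eqref{cea} settles this case.

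\emph{Gradients.} Let $\bv\in\bX_G^0$ with $\|\bv\|_\bX=1$, and write
$\bv=\bw+\nabla\phi$ as in Lemma~\ref{lem:dec}. Then $\bw-P\bv=\nabla\psi$ for
some $\psi\in H^1_\xi$. By the same lemma, the periodic parts of these fields
$\nabla\psi$ are relatively compact. The field $\bv-P\bv=\nabla(\phi+\psi)$ is
$\mu$-orthogonal to $\nabla V_G$. Now $\phi_G=R\phi+K\bv+R\psi$ belongs to
$V_G$, and \eqref{homotopy} gives $\phi+\psi-\phi_G=-K\bw+\psi-R\psi$. Therefore
\[
\|\bv-P\bv\|\le C\|\nabla K\bw\|+C\|\nabla\psi-R\nabla\psi\|\le\eta_m,
\]
with $\eta_m\to0$ by \eqref{small}. If $\bff\in\nabla H^1_\xi$, then $T\bff=0$
and
\[
\|T_G\bff\|_\bX^2=(\mu\bff,T_G\bff-PT_G\bff)\le C\eta_m\|\bff\|\,\|T_G\bff\|_\bX .
\]
Every $\bff$ is the sum of $P\bff$ and a gradient, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $t_j\ge c_*>0$ on $\cB$, and there is $J_*$ with $t_{J_*}\le c_*/2$ on
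$\cB$. So for each $\xi$ some $J$ with $j\le J<J_*$ satisfies
$t_J-t_{J+1}\ge\gamma:=c_*/(2J_*)$. Let $\Pi$ be the spectral projection of $T$
for $t_1,\dots,t_J$. By \eqref{cea} and Corollary~\ref{cor:approx}, with
$\lambda^*=\sup_\cB\lambda_{J_*}$,
\[
\|(T-T_G)\Pi\|_{L^2\to\bX}\le Ce^{-bm}.
\]
The self-adjoint operator $T'=T\Pi+(I-\Pi)T_G(I-\Pi)$ satisfies
\[
T_G-T'=(T_G-T)\Pi+\Pi(T_G-T)(I-\Pi),
\]
so $\|T_G-T'\|\le Ce^{-bm}$ on $L^2$. By Lemma~\ref{lem:norm}, the second block
of $T'$ has norm at most $t_{J+1}+\gamma/2$ for large $m$. Hence the $J$ largest
eigenvalues of $T'$ are $t_1,\dots,t_J$. The min-max principle gives
$|t_j-t_{j,G}|\le Ce^{-bm}$, which is the first assertion.

Let $\bH_G$ be a normalised eigenvector for $t_{j,G}$, and $\bH$ its projection
onto the eigenspace of $t_j$. Then $\|(T'-t_j)\bH_G\|\le Ce^{-bm}$, and the rest
of the spectrum of $T'$ is at distance at least $c\gamma_j$ from $t_j$. So
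$\|\bH_G-\bH\|\le Ce^{-bm}/\gamma_j$. The identity
$t_{j,G}\bH_G-t_j\bH=T_G(\bH_G-\bH)+(T_G-T)\bH$ gives the same bound in $\bX$.
\end{proof}

\begin{remark}[Curved interfaces]\label{rem:curved}
Let $\Upsilon$ be a bi-Lipschitz change of coordinates that is analytic on each
closed simplex of $\cT$, and let the medium be analytic on the images of these
simplices. The transformed medium \eqref{transf} then satisfies \eqref{bounds}
and \eqref{analytic}. So Theorem~\ref{th:main} holds with
$\Phi=\Upsilon\circ\Phi_m$. This covers the usual fibres with disjoint circular
holes, which are obtained from polygonal holes by a radial deformation.
\end{remark}

\section{Case of a layered medium with two materials}\label{sec:layer}

Finally we show that the rate cannot be improved, even for the simplest
discontinuous medium. Let $d=2$, $\cK=\mathbb{Z}^2$ and $\mu=1$. Let
$\epsilon=n_i^2$ in layer $i$, $i=1,2$, where $n_1\ne n_2$ are positive and
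the layers are the sets $|x_1-c_i|\le\frac14$ modulo $1$, with $c_1=0$ and
$c_2=\frac12$. Put $\bar n^2=(n_1^2+n_2^2)/2$.

The field $\bH_\omega=(0,0,u_\omega(x_1))$ solves \eqref{maxwell} if
$-(\epsilon^{-1}u_\omega')'=\omega^2u_\omega$. The transfer matrix over one
period has trace $2-\bar n^2\omega^2+O(\omega^4)$. So for $0<\omega\le\omega_0$,
with $\omega_0$ small, there is a Bloch solution with
$\xi=(\bar n\omega+O(\omega^3),0,0)$ and
\begin{equation}\label{low}
u_\omega=1+O(\omega),\qquad\epsilon^{-1}u_\omega'=i\omega/\bar n+O(\omega^2)
\qquad\text{for }|x_1|\le1 .
\end{equation}

\begin{theorem}\label{th:lower}
There are $B$ and $G_0$ with the following property. For every $G\ge G_0$ and
every change of coordinates $\Phi$, there is $\omega\in(0,\omega_0]$ such that
\[
\dist_{L^\infty}(u_\omega,V_G)\ge\exp(-BG/\log G).
\]
If $\Phi$ and $\Phi^{-1}$ have Lipschitz constant $C_\Phi$, then also
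\[
\dist_{L^2}(\bH_\omega,\bX_G)\ge C_\Phi^{-2}\exp(-BG/\log G).
\]
\end{theorem}

\begin{proof}
\emph{A duplication formula.} The function $\overline{u_\omega(2c_i-x_1)}$ is a
Bloch solution with the same $\xi$, hence a multiple of $u_\omega$. So the
periodic function $I_\omega=|u_\omega|^2$ is even about $c_i$, and in layer $i$
\[
I_\omega=\alpha_i(\omega)+\beta_i(\omega)\cos\big(2\omega n_i(x_1-c_i)\big).
\]
From $I_\omega''=2|u_\omega'|^2-2\omega^2n_i^2I_\omega$ and \eqref{low} we find
$\beta_i=\frac12(1-n_i^2/\bar n^2)+O(\omega)$. For small $\omega_0$, therefore,
$\beta_1$ and $\beta_2$ have opposite signs and are bounded away from zero. By
the formula $\cos2\theta=2\cos^2\theta-1$,
\[
I_{2\omega}=p_i(I_\omega)\quad\text{in layer }i,\qquad0<\omega\le\omega_0/2,
\]
where $p_i$ is a quadratic polynomial with bounded coefficients and leading
coefficient $2\beta_i(2\omega)/\beta_i(\omega)^2$. The leading coefficients of
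$p_1$, $p_2$ and $p_1-p_2$ are bounded away from zero. In each layer $I_\omega$
fills an interval of length at least $c\omega^2$, so
\begin{equation}\label{differ}
\max_{\text{layer }i}|(p_1-p_2)(I_\omega)|\ge c\omega^4,\qquad i=1,2 .
\end{equation}

\emph{A bound in a strip.} Let $L=26\,G/\log G$, and suppose that for every
$\omega$ there is $v_\omega\in V_G$ with
$\|u_\omega-v_\omega\|_{L^\infty}\le e^{-L}$. Let $\varphi(s)$ be the first
component of $\Phi(s,0)$. It is continuous and $\varphi(s+1)=\varphi(s)+1$, so
it is onto. The function $P_\omega(s)=|v_\omega(\Phi(s,0))|^2$ is a $1$-periodic
trigonometric polynomial with frequencies at most $2G$, and
$P_\omega=I_\omega\circ\varphi+O(e^{-L})$. Put
\[
F_i=P_{2\omega}-p_i(P_\omega),\qquad
E_i=\{s\in\R:\ \varphi(s)\text{ lies in layer }i\}.
\]
Then $F_i$ is bounded on $\R$ and is $O(e^{-L})$ on $E_i$. Hence
$F_1F_2=O(e^{-L})$ on $\R$. This product has frequencies at most $8G$, so it is
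bounded by $C$ in the strip $|\Im s|\le h:=L/(8G)$. At each point of the strip,
one of $|F_1|$, $|F_2|$ is therefore at most $C$, and so
\[
|P_\omega|^2\le C(1+|P_{2\omega}|)\qquad\text{for }|\Im s|\le h .
\]
Starting from $|P_{\omega_0}|\le Ce^L$, we obtain by induction
$|P_{2^{-j}\omega_0}|\le C\exp(2^{-j}L)$ in the strip. Now fix
$\omega=2^{-j}\omega_0$ with $\sqrt L\le2^j<2\sqrt L$. Then
$|F_i|\le Ce^{2\sqrt L}$ in the strip.

\emph{Propagation of smallness.} One of the periodic sets $E_i$, say $E_1$, has
measure at least $1/2$ per period. The Poisson kernel of the strip $0<\Im s<h$,
for the real axis seen from the middle line, is $1/(2h\cosh(\pi s/h))$. For
large $G$ we have $h\le1/8$, so $E_1$ has harmonic measure at least
$e^{-\pi/(2h)}=e^{-4\pi G/L}$ there. The same holds in the lower strip. By the
two-constants theorem,
\[
|F_1|\le C\exp\big(2\sqrt L-Le^{-4\pi G/L}\big)
\]
on the lines $\Im s=\pm h/2$, and hence on $\R$ by the maximum principle. On
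$E_2$, however, $F_1=(p_2-p_1)(I_\omega\circ\varphi)+O(e^{-L})$. So
$\max_\R|F_1|\ge cL^{-2}$ by \eqref{differ}. For large $G$ it follows that
$Le^{-4\pi G/L}\le3\sqrt L$, that is,
\[
\frac{4\pi}{26}\log G\ge\frac12\log L-\log3 .
\]
This is false for large $G$, because $8\pi<26$. So some $\omega$ has
$\dist_{L^\infty}(u_\omega,V_G)\ge e^{-L}$.

\emph{The $L^2$ bound.} The third component $v$ of any element of $\bX_G$ lies
in $V_G$. For the $\omega$ just found let $\eta=\|u_\omega-v\|_{L^2}$ and
$f=(u_\omega-v)\circ\Phi$, so that $\|f\|_{L^2}\le C_\Phi\eta$. We may assume
$C_\Phi\eta\le1$. Then $v\circ\Phi$ is bounded in $L^2$, so $f$ has $W^{1,\infty}$
norm at most $CC_\Phi G^2$. In two dimensions this gives
\[
e^{-2L}\le\|f\|_{L^\infty}^2\le C\|f\|_{W^{1,\infty}}\|f\|_{L^2}
\le CC_\Phi^2G^2\eta .
\]
Both assertions follow, with $B=53$.
\end{proof}

\begin{remark}
Together, Corollary~\ref{cor:approx} and Theorem~\ref{th:lower} show that for
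this medium
\[
e^{-BG/\log G}\le\inf_\Phi\ \sup_{0<\omega\le\omega_0}
\dist_{L^\infty}(u_\omega,V_G)\le e^{-cG/\log G}
\]
for large $G$, the infimum being over all changes of coordinates. In the norm of
$\bX$, the order $G/\log G$ of the exponent is optimal among maps with
$\log C_\Phi=O(G/\log G)$. By Lemma~\ref{lem:map}, the maps of
Theorem~\ref{th:main} belong to this class.
\end{remark}

\section{Conclusions and consequences for numerical methods}\label{sec:concl}

The limited global regularity of the fields restricts planewaves in Cartesian
coordinates to algebraic convergence. In suitable coordinates, all interfaces,
edges and corners together cost only a factor $\log G$ in the exponent. We draw
the following conclusions.
\begin{enumerate}
\item The discretisation itself need not be changed. The matrices are assembled
from the Fourier coefficients of $\tilde\epsilon^{-1}$ and $\tilde\mu$ in
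\eqref{transf}. They keep their block Toeplitz structure, so that products with
them can be computed by the fast Fourier transform. The maps $\Phi_m$ require no
knowledge of the materials or of the singular exponents, and one map serves the
whole Brillouin zone.
\item The assumptions are symmetric in $\epsilon$ and $\mu$. The electric field
formulation therefore satisfies the same estimate \eqref{rate}, although in
Cartesian coordinates the electric field of a non-magnetic medium is less
regular than the magnetic field \cite{DNS}.
\item Strong grading is safe if it is controlled. The proof of
Lemma~\ref{lem:norm} uses only that $|D\Phi|\le C$ and that \eqref{slow} holds
with $m\log m\le G/A$. This gives a criterion for the absence of spurious modes
that applies to other smooth maps, and to all media satisfying \eqref{bounds}.
\item The results are asymptotic and assume exact integration. The contrast of
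the transformed medium grows exponentially with $m$, and we have not analysed
quadrature, preconditioning or rounding. Cusps, such as those between touching
holes, are not covered. The lower bound concerns the approximation of the
fields, uniformly over a band; we have not proved one for the eigenvalues.
\end{enumerate}

\end{document}
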